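\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\su}{\succcurlyeq}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\cg}[2]{\{#1\mid #2\}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE ABSOLUTE FUNDAMENTAL THEOREM}
\vskip 12pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Absolute Fundamental Theorem of Larsson, Nowakowski and Santos characterizes the inequality $G\su H$, in any absolute universe of normal-, mis\`ere- or scoring-play games, by a Proviso and a Maintenance property. Its known proofs pass through downlinked games, and their constructions branch on which players have moves. We give a proof with one construction, which does not branch. A one-line recursion produces a {\em test game} $H^\dagger$ that stands in for the negative of $H$: among finitely many games fixed in advance, $G\su H$ holds exactly when Left, playing second, reaches a certain threshold in $G+H^\dagger$. The Maintenance is then read off from her replies, just as in normal-play.
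\end{abstract}

\section{Introduction}
In a short combinatorial game, Left (female) and Right (male) move alternately until the player on turn has no option. That player loses in {\em normal-play} and wins in {\em mis\`ere-play}. In {\em scoring-play} the final position carries a score, which Left wants large and Right wants small. In each convention, $o_L(G)$ and $o_R(G)$ denote the results of optimal play in $G$ when Left starts and when Right starts, respectively. Within a {\em universe} $\U$ of games, $G\su H$ means that
\[o_L(G+X)\ge o_L(H+X)\quad\text{and}\quad o_R(G+X)\ge o_R(H+X)\qquad\text{for all }X\in\U.\]
An $X$ that violates one of these inequalities is a {\em distinguishing game}. For background, see \cite{Conway,SiegelBook}.

\subsection{Normal-play, and the role of the negative}\label{sec:normal}
In normal-play a single sum settles the comparison: $G\su H$ if and only if Left wins $G-H$ playing second \cite{Conway}. Suppose that she does, and that Right opens to $G^R-H$. Her winning reply is to some $G^R-H^R$ or to some $G^{RL}-H$. Hence $G^R\su H^R$ or $G^{RL}\su H$.

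In the other conventions $H$ need not have a negative. We will see that this argument can be kept all the same.

\subsection{The Absolute Fundamental Theorem and its proofs}
A game is {\em Left-atomic} if Left has no option in it, and {\em Right-atomic} if Right has none. A universe is {\em absolute} if it is parental and saturated. Informally, one may build new games from non-empty sets of options, and one may give the first player the advantage in any game by adding a suitable summand. Section~\ref{sec:def} has the precise definitions.

\begin{theorem}[Absolute Fundamental Theorem, {\cite[Theorem 4]{LNS}}]\label{thm:basic}
Let $G$ and $H$ belong to an absolute universe $\U$. Then $G\su H$ is equivalent to the conjunction of the following conditions.

\medskip\noindent Proviso:
\begin{enumerate}
\item[(P1)] every Left-atomic $X\in\U$ satisfies $o_L(G+X)\ge o_L(H+X)$;
\item[(P2)] every Right-atomic $X\in\U$ satisfies $o_R(G+X)\ge o_R(H+X)$.
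\end{enumerate}
Maintenance:
\begin{enumerate}
\item[(M1)] each $G^R$ satisfies $G^R\su H^R$ for some $H^R$, or $G^{RL}\su H$ for some $G^{RL}$;
\item[(M2)] each $H^L$ satisfies $G^L\su H^L$ for some $G^L$, or $G\su H^{LR}$ for some $H^{LR}$.
\end{enumerate}
\end{theorem}

The difficult part is that $G\su H$ forces the Maintenance. Larsson, Nowakowski and Santos \cite{LNS} prove this in two stages. They first show how to change the starting player of a distinguishing game. They then characterize {\em downlinked} pairs, a notion due to Ettinger \cite{Ettinger} and Siegel \cite{SiegelMisere}, by means of a second construction, which has four cases in each of the three conventions. Siegel's proof for mis\`ere universes \cite[Lemmas 5.8 and 5.10]{SiegelDead} has the same two stages, and so does its recent adaptation to $\mathcal P$-free games \cite{HMM}. Here one game does the work of both stages, and downlinking is not needed; see Table~\ref{table}.

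\begin{table}[hbt]
\caption{The games constructed to prove the Maintenance. Saturation, or the adjoint in its place, is used in all three proofs and is not listed.}\label{table}
\begin{center}
\begin{tabular}{l|l|l}
Proof&Conventions&Constructions\\
\hline
\cite{LNS}&all three&change of starter; downlinking game, $3\times4$ cases\\
\cite{SiegelDead}&mis\`ere&change of starter; downlinking game, $4$ cases\\
this paper&all three&the test game \eqref{eq:test}, no cases
\end{tabular}
\end{center}
\end{table}

The closest predecessor of our approach is due to Renault \cite[Section 3]{Renault}. He modifies the mis\`ere adjoint of $H$ so that one sum decides $G\su H$ modulo binary dicots, provided that $G$ is a dicot and that $H$ is binary with no follower of outcome $\mathcal L$. He also shows that his game fails without these hypotheses. His game mirrors the options of both players. Ours mirrors only Right's, and takes distinguishing games as its own Right options, which removes all such hypotheses.

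Several ingredients are borrowed. Using distinguishing games as options goes back to Conway's impartial mis\`ere theory \cite[Chapter 12]{Conway}, and our test game is a recursive version, with several Right options, of the change-of-starter game in \cite{LNS,SiegelMisere}. Lemma~\ref{lem:threshold} is a form of the centralization of scores in \cite{LNS}, and the easy direction of Theorem~\ref{thm:basic} is proved as it is there. No result from these works is assumed in the proofs below.

\subsection{Outline}
Section~\ref{sec:motiv} is informal and may be skipped. Section~\ref{sec:def} recalls the definitions. The test game is built in Section~\ref{sec:lemma}, and Theorem~\ref{thm:basic} is deduced in Section~\ref{sec:main}. Section~\ref{sec:sat}, on which that proof does not depend, shows that saturation follows from parentality.

\section{A motivation via win-loss games}\label{sec:motiv}
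The argument in Section~\ref{sec:normal} asks three things of the game $-H$. Left must win $H-H$ playing second. If $G\not\su H$, then Right must win $G-H$ playing first. Finally, the Left options of $-H$ must be the games $-H^R$.

None of this prescribes the Right options of $-H$, so we may choose them freely. For each relevant $G\not\su H$, we give Right a move to a game $X$ such that Left, playing first, wins $H+X$ and loses $G+X$. Such a move is harmless next to $H$ and decisive next to $G$. Since parentality does not allow an empty set of options, we also give Left one spare option $Z$, chosen so that it is useless to her when it matters.

\begin{example}[Dicot Mis\`ere]
Let $*=\cg{\bs0}{\bs0}$ and $G=\cg{\bs0,*}{*}$. In dicot mis\`ere-play, $G\su\bs0$ \cite{LNS}. The only follower of $G$ that is not at least $\bs0$ is $*$, and $X=\bs0$ distinguishes it. So the test game of $\bs0$ is $\cg{Z}{\bs0}$. To examine Right's move from $G$ to $*$, take $Z=*$, because Right wins $*+*$ playing first. In $*+\cg{*}{\bs0}$, Left's only winning move is to $\bs0+\cg{*}{\bs0}$. This move exhibits the option $G^{RL}=\bs0$ required by (M1).
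\end{example}

\section{Game spaces, universes and order}\label{sec:def}
The framework is that of \cite{LNS}.

\subsection{Forms and sums}
Fix a totally ordered abelian group $\A$. A {\em game} is a form $G=\cg{G^{\mathcal L}}{G^{\mathcal R}}$, built in finitely many steps, in which each side is either a non-empty finite set of games (the {\em options}) or an {\em atom} $\varnothing^a$ with {\em adorn} $a\in\A$. The set of all games is $\Omega$. The {\em followers} of $G$ are $G$ and the followers of its options. For $a\in\A$, put $\bs a=\cg{\varnothing^a}{\varnothing^a}$.

The Left options of $G+H$ are all the games $G^L+H$ and $G+H^L$. If there are none, then the Left side of $G+H$ is the atom whose adorn is the sum of the two Left adorns. The Right side is defined in the same way. This sum is commutative and associative, with neutral element $\bs0$. The {\em conjugate} $\overline G$ arises by exchanging the two sides, and negating the adorns, in every follower of $G$.

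\subsection{Evaluation and outcomes}
Let $\s$ be a totally ordered set of {\em results}, and let $\nu_L,\nu_R:\A\to\s$ be order preserving maps (not necessarily injective) whose images cover $\s$. If $\A\ne\{0\}$, it is required that $\nu_L=\nu_R=\nu$; this is scoring-play. We assume that $|\s|\ge2$.\footnote{This is implicit in Theorem~\ref{thm:basic}. With only one result, $*\su\bs0$ holds and (M1) fails.} So if $\A=\{0\}$, then $|\s|=2$, and we have normal-play when $\nu_L(0)<\nu_R(0)$ and mis\`ere-play otherwise. The outcome functions are
\[
o_L(G)=\begin{cases}\nu_L(\ell)&\text{if }G^{\mathcal L}=\varnothing^\ell,\\ \max o_R(G^L)&\text{otherwise,}\end{cases}
\qquad
o_R(G)=\begin{cases}\nu_R(r)&\text{if }G^{\mathcal R}=\varnothing^r,\\ \min o_L(G^R)&\text{otherwise.}\end{cases}
\]
In scoring-play, let $\hat o_L,\hat o_R:\Omega\to\A$ be given by the same recursion with $\nu$ replaced by the identity. Adding $\bs c$ shifts every adorn by $c$, and $\nu$ commutes with finite maxima and minima. Therefore
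\begin{equation}\label{eq:shift}
o_L(G+\bs c)=\nu(\hat o_L(G)+c)\quad\text{and}\quad o_R(G+\bs c)=\nu(\hat o_R(G)+c).
\end{equation}

\subsection{Absolute universes and their order}
\begin{definition}[Absolute Universe]
A {\em universe} is a set $\U\subseteq\Omega$ that contains every $\bs a$ and is closed under options, sums and conjugates. It is
\begin{itemize}
\item {\em parental} if $\cg{\mathcal G}{\mathcal H}\in\U$ for all non-empty finite $\mathcal G,\mathcal H\subseteq\U$;
\item {\em saturated} if, given $G\in\U$ and $x,y\in\s$, some $Y\in\U$ has $o_L(G+Y)\ge x$ and $o_R(G+Y)\le y$;
\item {\em absolute} if it is both.
\end{itemize}
\end{definition}

\begin{definition}[Order]
Write $G\su_L H$ if $o_L(G+X)\ge o_L(H+X)$ for all $X\in\U$, and define $G\su_R H$ likewise with $o_R$. Thus $G\su H$ means that both relations hold.
\end{definition}

If we exchange Left with Right and reverse the orders of $\A$ and $\s$, an absolute universe becomes an absolute universe, and $G\su_R H$ becomes $H\su_L G$. This is what we mean by {\em symmetry}.

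\section{The main lemma}\label{sec:lemma}
Let $\U$ be absolute, and let $\F\subseteq\U$ be finite and closed under options. We first choose distinguishing games for $\F$ that all work at one threshold $s$. In the win-loss conventions, a result of at least $s$ is just a win for Left.

\begin{lemma}[Common Threshold]\label{lem:threshold}
There are a result $s$, not the least in $\s$, and games $X_{J,K}\in\U$, for $J,K\in\F$, such that
\begin{align}
o_L(K+X_{J,K})&\ge s\qquad\text{always},\label{eq:high}\\
o_L(J+X_{J,K})&<s\qquad\text{if }J\not\su_L K.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
List the pairs $(J_i,K_i)$ in $\F$ with $J_i\not\su_L K_i$, and choose $X_i\in\U$ with $o_L(J_i+X_i)<o_L(K_i+X_i)$. If the list is empty or $|\s|=2$, these games work with any $s$ that is not least. Otherwise we are in scoring-play. Put $a_i=\hat o_L(J_i+X_i)$ and $b_i=\hat o_L(K_i+X_i)$, let the index $m$ minimize $b_i-a_i$, and let $s=\nu(b_m)>\nu(a_m)$. Replace $X_i$ by $X_i+\bs c_i$, where $c_i=b_m-b_i$. By \eqref{eq:shift}, the two outcomes become $\nu(b_i+c_i)=s$ and $\nu(a_i+c_i)\le\nu(a_m)<s$.

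For the unlisted pairs only \eqref{eq:high} is required, and saturation provides it.
\end{proof}

\begin{definition}[Test Game]
Fix $s$ and the games $X_{J,K}$, and take any $Z\in\U$. The {\em test game} of $K\in\F$ is defined recursively by
\begin{equation}\label{eq:test}
K^\dagger=\big\{\,Z,\ (K^R)^\dagger\ \big|\ X_{J,K}\,\big\},
\end{equation}
where $K^R$ runs over the Right options of $K$, if any, and $J$ runs over $\F$.
\end{definition}
Both sides of \eqref{eq:test} are finite and non-empty, so $K^\dagger\in\U$ by parentality. Moreover, both players have a move in every sum that contains $K^\dagger$.

\begin{lemma}[Main Lemma]\label{lem:main}
For all $J,K\in\F$,
\[J\su K\quad\text{if and only if}\quad o_R(J+K^\dagger)\ge s.\]
\end{lemma}

\begin{proof}
First, $o_R(K+K^\dagger)\ge s$, by induction on $K$. Indeed, if Right moves to some $K+X_{J,K}$, then \eqref{eq:high} applies, and if he moves to $K^R+K^\dagger$, then Left replies to $K^R+(K^R)^\dagger$. This gives the first implication in
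\begin{equation}\label{eq:chain}
J\su_R K\quad\Longrightarrow\quad o_R(J+K^\dagger)\ge s\quad\Longrightarrow\quad J\su_L K.
\end{equation}
For the second, if $J\not\su_L K$, then Right moves from $J+K^\dagger$ to $J+X_{J,K}$, and \eqref{eq:low} applies.

Any two games of $\U$ lie in some $\F$, namely the set of their followers. So \eqref{eq:chain} shows that $\su_R$ implies $\su_L$ in every absolute universe. By symmetry, $\su_L$ implies $\su_R$. Hence both ends of \eqref{eq:chain} are equivalent to $J\su K$, and so is the middle.
\end{proof}

\section{The main result}\label{sec:main}
We can now repeat the normal-play argument, with $H^\dagger$ in place of $-H$.

\begin{theorem}[Maintenance]\label{thm:maint}
If $G\su H$ in an absolute universe $\U$, then {\rm(M1)} and {\rm(M2)} hold.
\end{theorem}

\begin{proof}
By symmetry it suffices to prove (M1), so fix $G^R$. Apply Lemma~\ref{lem:threshold} to the set $\F$ of all followers of $G$ and $H$. As $s$ is not least, saturation gives $Z\in\U$ with $o_R(G^R+Z)<s$. Form the test games with this $Z$. By Lemma~\ref{lem:main},
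\[o_L(G^R+H^\dagger)\ge o_R(G+H^\dagger)\ge s.\]
So $G^R+H^\dagger$ has a Left option with $o_R\ge s$. This option is not $G^R+Z$, and hence it is some $G^R+(H^R)^\dagger$ or some $G^{RL}+H^\dagger$. By Lemma~\ref{lem:main} again, $G^R\su H^R$ or $G^{RL}\su H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
($\Rightarrow$) The Proviso is a part of the definition of $G\su H$, and the Maintenance is Theorem~\ref{thm:maint}.

($\Leftarrow$) We prove $o_L(G+X)\ge o_L(H+X)$ and $o_R(G+X)\ge o_R(H+X)$ together, by induction on $X\in\U$. By symmetry, consider the first. If $H+X$ is Left-atomic, then so is $X$, and (P1) applies. Otherwise, take an optimal Left move in $H+X$. If it is to $H+X^L$, then by induction
\[o_L(G+X)\ge o_R(G+X^L)\ge o_R(H+X^L)=o_L(H+X).\]
If it is to $H^L+X$, then (M2) gives one of
\begin{align*}
o_L(G+X)&\ge o_R(G^L+X)\ge o_R(H^L+X)=o_L(H+X),\\
o_L(G+X)&\ge o_L(H^{LR}+X)\ge o_R(H^L+X)=o_L(H+X).\qedhere
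\end{align*}
\end{proof}

\section{Discussion of saturation}\label{sec:sat}
Saturation is a hypothesis of Theorem~\ref{thm:basic}, but it is known to be redundant. We include the argument, so that the theorem is proved here from parentality alone. The mis\`ere case uses Siegel's adjoint \cite{SiegelMisere}.

\begin{theorem}[\cite{LNS}]\label{thm:sat}
Every parental universe $\U$ is saturated.
\end{theorem}

\begin{proof}
Let $G\in\U$ and $x,y\in\s$. It suffices to find $A\in\U$ with $o_R(G+A)\ge x$. Symmetry then gives $B\in\U$ with $o_L(G+B)\le y$, and $Y=\cg{A}{B}$ is as required.

In scoring-play, write $x=\nu(a)$ and take $A=\bs c$ with $c=a-\hat o_R(G)$, using \eqref{eq:shift}. In normal-play, take $A=\overline G$; Left wins by copying Right's moves in the other component. In mis\`ere-play, take $A=G^\circ=\cg{(G^R)^\circ}{(G^L)^\circ}$, where an empty side is replaced by the single option $\bs0$. This game is in $\U$ by parentality, and Right has a move in it. If he moves to $G^R+G^\circ$ or to $G+(G^L)^\circ$, then Left copies him and wins by induction. If he moves to $G+\bs0$, then $G$ is Left-atomic and she wins at once.
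\end{proof}

\begin{remark}
The proof also gives two refinements that appear, for mis\`ere-play, in \cite{SiegelDead}. First, (P1) was used only for Left-atomic $H$, and symmetrically (P2) only for Right-atomic $G$. Second, the assumption $G,H\in\U$ was used only to apply saturation to their followers. In mis\`ere- and scoring-play, the games $A$, $B$ and $Y$ above lie in $\U$ for every $G\in\Omega$. In these conventions, Theorem~\ref{thm:basic} therefore holds for all $G,H\in\Omega$, compared modulo $\U$.
\end{remark}

\section{Future directions}
The test game depends on $\F$, and it is built from distinguishing games that are only known to exist. So Lemma~\ref{lem:main} is a proof device and not an algorithm. This suggests two questions.
\begin{itemize}
\item In normal-play, $-K$ tests $J\su K$ for all $J$ at once. In which other universes, and for which $K$, is there such a game?
\item How small can test games be in the dicot and dead-ending universes, in terms of the birthdays of the games in $\F$?
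\end{itemize}

\end{document}
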